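\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Z}{{\bf Z}}
\newcommand{\GF}{{\rm GF}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGaL}{{\rm P\Gamma L}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Aff}{{\rm Aff}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gs}{\sigma}

\begin{document}
\title{Nonstandard linear recurrences and the\\ automorphisms of arbitrary cyclic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a divisor of $X^n-1$ over a field $K$. The linear recurring
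sequences with characteristic polynomial $f$ form a cyclic code of length $n$.
This code is called {\em nonstandard\/} if it has a permutation automorphism
that is not an affine map of $\Z_n$. For irreducible $f$ of order $n$ over a
finite field, such codes correspond to nonstandard linear recurring sequence
subgroups. These were classified by Hollmann in degree two, and by Feng,
Hollmann, Li and Xiang in all degrees.

We classify all nonstandard cyclic codes, with no assumption on $f$, $n$ or $K$;
in particular, $f$ may be reducible and may have repeated zeros. There are six
types, each given by an explicit condition on the zeros of $f$ and their
multiplicities. For codes not of the first three types we list generators of the
automorphism group. We also show that, over a fixed finite field, the
automorphism group of every cyclic code can be computed in polynomial time. The
proofs depend on the classification of finite simple groups.
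\end{abstract}

\section{Introduction}
Let $\xi$ be an element of order $n$ in an extension of $\GF(q)$, with minimal
polynomial $f$. The sequence $1,\xi,\xi^2,\ldots$ satisfies the recurrence
relation with characteristic polynomial $f$, and it lists the group $\gen\xi$.
Brison and Nogueira \cite{bn1,bn2} studied when the same recurrence can list
this group in an essentially different order; $\xi$ is then called
{\em nonstandard}. Hollmann \cite{hol} showed that this happens exactly when the
cyclic code with defining zero $\xi$ has a permutation automorphism outside the
group generated by the shift and the Frobenius map. He also proved that the
nonstandard elements of degree two fall into two families, called type~I and
type~II. Recently, Feng, Hollmann, Li and Xiang \cite{fhlx} classified the
nonstandard elements of every degree, using Aschbacher's theorem and the
classification of finite simple groups.

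The question about codes makes sense for every divisor $f$ of $X^n-1$. The
affine automorphisms $x\mapsto ax+b$ of a cyclic code can be read off from the
zeros of $f$, and the problem is to decide when there are others. Berger and
Charpin expected this to be rare, see \cite[Section 3.5]{cha}. The answer is
known for prime length \cite{bk,gg} and for affine-invariant extended codes
\cite{bc}. For $(n,q)=1$, Wu and Xiang \cite{wx}, building on \cite{ep}, found
the lengths at which all cyclic codes share a non-affine automorphism, and Zhang
\cite{zh} proved that, on average over the length, a random cyclic code has
none. The classification of the exceptions for general $f$ has remained open.
It is described in \cite{fhlx} as much harder than the irreducible case, and
possibly out of reach.

In this paper we give this classification, for all lengths and all fields
(Theorem~\ref{Tmain}). There are six types of exceptions. Types 1, 2 and 3 have
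automorphisms that differ from an affine map by translations within the cosets of
a subgroup of prime order. Types 4, 5 and 6 come from symmetric groups, from the
Golay codes, and from general linear groups. The classifications in \cite{hol}
and \cite{fhlx} are not used in the proof, and the necessary conditions found
there come out as a special case (Corollary~\ref{Cirr}).

One would also like to know the whole group. For a code that is not of type 1, 2
or 3, we list generators (Theorem~\ref{Tgen}). For the remaining codes we have no
closed formula. However, we show that every permutation group containing the
shift is generated by its intersections with polynomially many explicit solvable
groups (Theorem~\ref{Tsolv}). It follows that the automorphism group of
{\em any\/} cyclic code over a fixed finite field can be computed in polynomial
time. Throughout, ``automorphism'' means permutation automorphism.

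The closest earlier work on the method is \cite{zh}. There, for $(n,q)=1$,
non-affine automorphisms are traced through quotient codes to actions of simple
groups, in order to bound their probability. Our Lemma~\ref{Lshear} and the
dichotomy in Lemma~\ref{Lcross} have counterparts in that paper. Almost simple
groups with a transitive cyclic subgroup were classified by Li and Praeger
\cite{lp}. The use of solvable wreath products to control groups containing a
full cycle comes from Muzychuk and Ponomarenko \cite{mp1,mp2}, who applied it to
isomorphism testing. For circulant association schemes, a polynomial-time
algorithm for the automorphism group is due to Ponomarenko \cite{pon}.

The paper is arranged as follows. Section~\ref{Spre} fixes notation and collects
facts on primitive groups. Types 1--3 are introduced in Section~\ref{Sshear} and
types 4--6 in Section~\ref{Stypes}. In Section~\ref{Sgroup} we show that, when
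the automorphisms of Section~\ref{Sshear} are absent, a non-affine group
containing the shift has a subgroup from a short list. The classification is
derived in Section~\ref{Smain}, and Section~\ref{Salg} deals with the full group.

\section{\label{Spre}Preliminaries}
Let $K$ be a field of characteristic $p\geq0$. A sequence of period $n$ is a
function $u:\Z_n\to K$, and a permutation $\pi$ of $\Z_n$ acts on sequences by
$u\mapsto u\circ\pi$. Let $\gs$ be the shift $x\mapsto x+1$, and let
$C=\gen\gs$. The normaliser of $C$ in $\Sym(\Z_n)$ is the group $\Aff(n)$ of
{\em affine\/} maps $x\mapsto ax+b$, where the {\em multiplier\/} $a$ is a unit.
We identify a subgroup of $\Z_n$ with the corresponding subgroup of $C$. Every
$C$-invariant partition of $\Z_n$ consists of the cosets of a subgroup. In
particular, this holds for the orbits of a group normalised by $C$. If $n=mn_1$
with $(m,n_1)=1$, we identify $\Z_n$ with $\Z_m\times\Z_{n_1}$, and write
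$\pi\times1$ for a permutation acting on the first factor only.

For a monic divisor $f$ of $X^n-1$, put
\[ W(f)=\{u\mid f(\gs)u=0\},\qquad
\Aut(f)=\{\pi\mid W(f)\circ\pi=W(f)\}. \]
The spaces $W(f)$ are exactly the cyclic codes of length $n$. We call $W(f)$
{\em nonstandard\/} if $\Aut(f)\not\leq\Aff(n)$. Extending $K$ does not change
$\Aut(f)$.

{\bf So we take $K$ to be algebraically closed, unless stated otherwise.}

Write $n=n'n_p$, where $n_p$ is the largest power of $p$ dividing $n$ (and
$n_p=1$ if $p=0$). Let $\mu_k$ be the group of $k$th roots of unity in $K$. For
$\ga\in\mu_n$, let $e(\ga)\leq n_p$ be the multiplicity of $\ga$ as a zero of
$f$. Then
\[ W(f)=\bigoplus_{\ga\in\mu_n}\ker(\gs-\ga)^{e(\ga)}, \]
and for $j\leq n_p$ the space $\ker(\gs-\ga)^j$ is spanned by the sequences
$\binom xi\ga^x$ with $i<j$. Hence a multiplier $a$ maps $\ker(\gs-\ga)^j$ onto
$\ker(\gs-\ga^a)^j$, and multiplication by $\gb^x$ maps it onto
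$\ker(\gs-\ga\gb)^j$. In particular,
\begin{equation}\label{Eaff}
\Aut(f)\cap\Aff(n)=\{x\mapsto ax+b\mid e(\ga^a)=e(\ga)\mbox{ for all }\ga\}.
\end{equation}

For $j\geq1$, the {\em level\/} $W_j$ is the code of length $n'$ spanned by the
$\ga^x$ with $e(\ga)\geq j$. Now let $n=mn_1$ with $(m,n_1)=1$. The
{\em slices\/} are the following codes of length $m$, where $\gb$ runs through
$\mu_{n_1}$. If $p\nmid m$, they are the spans of
$\{\zeta^y\mid\zeta\in\mu_m,\ e(\zeta\gb)\geq j\}$ for $j\geq1$. If $p\mid m$,
they are the codes $\bigoplus_{\zeta\in\mu_m}\ker(\gs-\zeta)^{e(\zeta\gb)}$.

\begin{lem}\label{Llevel}
(i) If $\pi\in\Aut(f)$ commutes with the translations in $0\times\Z_{n_p}$, then
the permutation that it induces on $\Z_{n'}$ preserves all levels. If
$\rho\in\Sym(\Z_{n'})$ preserves all levels, then $\rho\times1\in\Aut(f)$.\\
(ii) For $\rho\in\Sym(\Z_m)$, we have $\rho\times1\in\Aut(f)$ if and only if
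$\rho$ preserves all slices.
\end{lem}
\begin{proof}
Let $\tau$ be the translation by $(0,1)\in\Z_{n'}\times\Z_{n_p}$. Then
\[ W_j=(\tau-1)^{j-1}W(f)\cap\ker(\tau-1),\qquad
W(f)=\sum_jW_j\otimes\ker(\tau-1)^j, \]
where the last kernel is taken in the functions on $\Z_{n_p}$. This gives (i).
For (ii), decompose the levels (if $p\nmid m$) or $W(f)$ itself (if $p\mid m$)
into eigenspaces for the translations in $0\times\Z_{n_1}$.
\end{proof}

Let $F=\GF(Q^d)$ and $m=(Q^d-1)/(Q-1)$. A {\em Singer cycle\/} is the $m$-cycle
induced on the projective space $F^*/\GF(Q)^*$ by a primitive element of $F$, or
a conjugate of it in $\PGL(d,Q)$. The next result depends on the classification
of finite simple groups.

\begin{teor}[see \cite{jon}]\label{Tjones}
Let $H$ be a primitive group of degree $m$ containing an $m$-cycle $s$. If $H$
is solvable, then either $m$ is prime and $H$ normalises $\gen s$, or
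$H=\Sym(4)$. Otherwise the socle $S$ of $H$ is simple and doubly transitive,
$H/S$ is solvable, and one of the following holds.
\begin{enumerate}
\item $S=\Alt(m)$.
\item $(S,m)$ is $(\PSL(2,11),11)$, $(M_{11},11)$ or $(M_{23},23)$, and $H=S$.
\item $S=\PSL(d,Q)$ and $H\leq\PGaL(d,Q)$, acting on projective points. Here $s$
is a Singer cycle, unless $H=S\gen s=\PGaL(2,8)$.
\end{enumerate}
\end{teor}

\begin{lem}\label{Lfacts}
In the nonsolvable case of Theorem~\ref{Tjones}, we have the following.\\
(i) $|S\cap\gen s|\geq3$.\\
(ii) $H=SY$ for some proper subgroup $Y$ of $H$ containing $s$.\\
(iii) An automorphism of $S$ that commutes with conjugation by $s$ is
conjugation by a power of $s$.
\end{lem}
\begin{proof}
(i) The index of $S$ in $S\gen s$ is at most $2$ in case 1 and is $1$ in case 2.
In case 3 it is $(d,Q-1)$, or $3$ in the exceptional case. Each time it is at
most $m/3$.

(ii) If $H=S\gen s$, take $Y=\gen s$. If $H=\Sym(m)$ with $m$ odd, take the
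normaliser of $\gen s$ when $m$ is prime, and otherwise the stabiliser of a
nontrivial $s$-invariant partition. If $s$ is a Singer cycle, take
$Y=N_H(\gen s)$. This works since the groups generated by Singer cycles are
conjugate in $\PGL(d,Q)=S\gen s$.

(iii) The centraliser of $S$ in $\Sym(m)$ is trivial. So if the automorphism is
induced by a permutation, then this permutation commutes with $s$ and is a power
of $s$. Other automorphisms exist only for $\Alt(6)$, for $\PSL(2,11)$ on 11
points, and for $\PSL(d,Q)$ with $d\geq3$. An outer automorphism of $\Sym(6)$
fixes no 6-cycle, and an element of order 11 generates its own centraliser in
$\PGL(2,11)$. In the last case, let $s$ be induced by $\gamma\in F$. The
automorphism involves the inverse transpose, so it maps $s$ to an element with
eigenvalue $\gamma^{-r}$, for some power $r$ of the characteristic of $F$. If it
fixes $s$, then $-r\equiv Q^i\pmod m$ for some $i$. Hence $r'\equiv-1\pmod m$
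for some power $r'$ of this characteristic. As $Q^d\equiv1\pmod m$, we may take
$1\leq r'\leq Q^{d/2}$. But then $r'+1<m$, a contradiction.
\end{proof}

\begin{lem}\label{Lsplit}
Let $S\leq\Sym(\Z_n)$ be a nonabelian simple group normalised by $C$, whose
orbits are the cosets of $U=j\Z_n$. Suppose that $S\gen{\gs^j}$ is primitive on
$U$. Then $\Z_n=U\oplus Z$ for some subgroup $Z$, and $S$ acts as $S\times1$.
\end{lem}
\begin{proof}
By Lemma~\ref{Lfacts}(iii), $\gs^{1-ij}$ centralises $S$ for some $i$. Put
$Z=(1-ij)\Z_n$. Then $U+Z=\Z_n$, and $U\cap Z=0$ because $S$ has trivial
centraliser in $\Sym(U)$. Finally, $S$ fixes each coset of $U$ and commutes with
$Z$.
\end{proof}

We use standard facts on Schur multipliers and character degrees from
\cite{atlas,modatlas}, and on components and the Fitting subgroup from
\cite{asch}.

\section{\label{Sshear}Shears and quadratic maps}
Let $\ell$ be a prime divisor of $n$, and let $a:\Z_n\to\Z_\ell$ have period
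$n/\ell$. The permutation
\[ \pi_a:x\mapsto x+(n/\ell)\,a(x) \]
is called an {\em $\ell$-shear}. It is affine if and only if $a(x+1)-a(x)$ is
constant. So $\pi_a$ is not affine if $a$ is nonconstant and has a period prime
to $\ell$. Also, if $1<r\mid n/\ell$, then the indicator function of $r\Z_n$
gives a non-affine shear, unless $\ell=r=2$. Put
\[ f_\ell=f/\gcd(f,X^{n/\ell}-1),\qquad\mbox{so that}\quad
W(f_\ell)=(\gs^{n/\ell}-1)W(f). \]
The first three types of polynomials $f$ are as follows.
\begin{description}
\item[Type 1.] There are a prime $\ell\neq p$ and an integer $r>1$, with
$\ell r\mid n$ and $(\ell,r)\neq(2,2)$, such that $f_\ell$ is a polynomial in
$X^r$.
\item[Type 2.] We have $p\mid n$, and either $n_p\geq3p$, or there is a
$\theta\in\mu_n\setminus\{1\}$ such that
$e(\ga\theta^{p^i})\geq e(\ga)-n_p/p$ for all $\ga\in\mu_n$ and $i\geq0$.
\item[Type 3.] We have $p\neq2$ and $8\mid n$, and there is a unit $a$ modulo
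$n$ such that $e(\ga^a)=e(\ga)$ if $\ga^{n/2}=1$, and
$e(\iota\ga^a)=e(-\iota\ga^a)=e(\ga)$ if $\ga^{n/2}=-1$. Here $\iota^2=-1$.
\end{description}

\begin{lem}\label{Lshear}
Let $\ell\neq p$, and let $a$ have least period $r\mid n/\ell$. The following
are equivalent: (i) $\pi_a\in\Aut(f)$; (ii) $W(f_\ell)$ is closed under
multiplication by functions of period $r$; (iii) $f_\ell\in K[X^r]$.
Consequently, $\Aut(f)$ contains a non-affine $\ell$-shear for some $\ell\neq p$
if and only if $f$ is of type 1.
\end{lem}
\begin{proof}
The code $W(f)$ is the direct sum of the eigenspaces $W_\psi$ of $\gs^{n/\ell}$,
with $\psi\in\mu_\ell$, and $W(f_\ell)$ is the sum of those with $\psi\neq1$. On
$W_\psi$ the shear acts as multiplication by $\psi^{a(x)}$. So (ii) implies (i).
If (i) holds and $\psi\neq1$, then $W_\psi$ is closed under multiplication by
the indicators of the fibres of $a$, and hence by their translates. A product of
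such translates is the indicator of $r\Z_n$, and (ii) follows.

Clearly (iii) implies (ii). Conversely, assume (ii) and write
$f_\ell=\sum_{i<r}X^ih_i(X^r)$. Applying $f_\ell(\gs)$ to words supported on one
coset of $r\Z_n$, we see that each $h_i(\gs^r)$ annihilates $W(f_\ell)$. So
$f_\ell$ divides $h_0(X^r)$, which is nonzero since $f_\ell(0)\neq0$. Comparing
degrees gives (iii).
\end{proof}

\begin{lem}\label{Lmod}
The group $\Aut(f)$ contains a non-affine $p$-shear if and only if $f$ is of
type 2.
\end{lem}
\begin{proof}
Let $p\mid n$, and put $z=\gs^{n/p}$ and $k=n_p/p$. We first show that
\begin{equation}\label{Emod}
\pi_a\in\Aut(f)\iff a\cdot W(f_p)\subseteq W(f).
\end{equation}
Multiplication by $a$ commutes with $z$. For $c\in\GF(p)$, the shear
$\pi_a^c=\pi_{ca}$ acts as $\sum_{j<p}\binom{ca}j(z-1)^j$. If $a(z-1)$ preserves
$W(f)$, then so does each term of this sum. Conversely, the sum is a polynomial
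in $c$ of degree less than $p$. So if it preserves $W(f)$ for all $c$, then so
does the coefficient of $c$. This coefficient is $a(z-1)$ times an invertible
polynomial in $z$, which proves (\ref{Emod}).

The multiplicity of $\ga$ in $f_p$ is $\max(e(\ga)-k,0)$. A function of period
$k$ is a combination of the $\binom xi$ with $i<k$, so multiplication by it maps
$\ker(\gs-\ga)^j$ into $\ker(\gs-\ga)^{j+k-1}$. Hence every $a$ of period $k$
satisfies (\ref{Emod}). If $k\geq3$, this yields a non-affine shear.

If $k\leq2$, the $a$ of period $k$ give exactly the affine $p$-shears. The
solutions $a$ of (\ref{Emod}) form a cyclic code of length $n/p$ over $\GF(p)$,
and those of period $k$ form its component for the eigenvalue $1$. So there are
further solutions if and only if, for some $\theta\neq1$, all the sequences
$\theta^{p^ix}$ multiply $W(f_p)$ into $W(f)$. This is the stated inequality.
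\end{proof}

If $8\mid n$ and $a$ is a unit, we call the permutation
$x\mapsto ax+(n/2)\binom x2$ a {\em quadratic map}. It is the product of a
non-affine 2-shear and a multiplier.

\begin{lem}\label{Lquad}
Let $p\neq2$. Then $\Aut(f)$ contains a quadratic map if and only if $f$ is of
type 3.
\end{lem}
\begin{proof}
The quadratic map sends $u\in\ker(\gs-\ga)^j$ to $u(ax)$ if $\ga^{n/2}=1$, and to
\[ (-1)^{\binom x2}u(ax)=
\tfrac12\big((1-\iota)\iota^x+(1+\iota)(-\iota)^x\big)u(ax) \]
if $\ga^{n/2}=-1$. So it preserves $W(f)$ if and only if $e(\ga^a)\geq e(\ga)$
in the first case and $e(\pm\iota\ga^a)\geq e(\ga)$ in the second. Each of these
maps permutes the relevant set of elements $\ga$, so the inequalities are
equalities.
\end{proof}

\begin{example}
Let $n=16$, and let $\omega$ be primitive in $\GF(17)$. The polynomial with
simple zeros $\omega^i$ for $i\in\{1,3,9,11,2,14\}$ is of type 3, with $a=-1$.
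It is not of type 1 or 2. So its code has the automorphism
$x\mapsto-x+8\binom x2$, although it admits no non-affine shear.
\end{example}

Let $\Gamma$ be the group of units modulo $n$ that are congruent to $1$ modulo
every prime divisor of $n$, and also modulo $4$ if $4\mid n$. This group is
cyclic. It has a subgroup of order $2$ only if $8\mid n$, and this subgroup is
generated by $1+n/2$. If $r$ is an odd prime or $4$, it has a subgroup of order
$r$ only if $r^2\mid n$, and this subgroup is generated by $1+n/r$.

We call a group $G$ with $C\leq G\leq\Sym(\Z_n)$ {\em reduced\/} if it contains
no non-affine shear, no quadratic map, and at most two multipliers from $\Gamma$.

\begin{teor}\label{Tred}
If $f$ is of type 1, 2 or 3, then $W(f)$ is nonstandard. Otherwise $\Aut(f)$ is
reduced.
\end{teor}
\begin{proof}
If $p=2$ and $8\mid n$, then $f$ is of type 2. So by the three lemmas, only the
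condition on $\Gamma$ remains to be checked. If it fails, then $\Aut(f)$
contains the multiplier $1+n/r$, where $r^2\mid n$ and $r$ is an odd prime or
$4$. Let $\ell$ be the prime dividing $r$. If $\ell=p$, then $f$ is of type 2.
Otherwise, let $\ga^{n/\ell}\neq1$. Then $\ga^{n/r}$ has order $r$, so the images
of $\ga$ under the powers of the multiplier form the coset $\ga\mu_r$. By
(\ref{Eaff}), $e$ is constant on this coset. Hence $f_\ell\in K[X^r]$, and $f$
is of type 1.
\end{proof}

\section{\label{Stypes}Symmetric, Golay and linear groups}
The next two types require a factorisation $n=mn_1$ with $(m,n_1)=1$.
\begin{description}
\item[Type 4.] Here $m$ is $4$ or a prime at least $5$, and the following holds
for each $\gb\in\mu_{n_1}$. If $p\nmid m$, then $e(\zeta\gb)$ is the same for all
$\zeta\in\mu_m\setminus\{1\}$. If $p\mid m$, then $e(\gb)\in\{0,1,m-1,m\}$.
\item[Type 5.] Here $(p,m)$ is $(2,23)$ or $(3,11)$, and there is a primitive
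$m$th root of unity $\zeta$ such that
\[ e(\zeta^i\gb)=e(\zeta\gb)\geq e(\zeta^{-1}\gb)=e(\zeta^{-i}\gb) \]
for all $\gb\in\mu_{n_1}$ and all nonzero squares $i$ modulo $m$.
\end{description}
The only subspaces of $K^m$ invariant under $\Sym(m)$ are $0$, the constants,
the space of words with sum zero, and $K^m$. We call these four subspaces
{\em trivial}. Let $s$ denote the shift on $\Z_m$.

\begin{lem}\label{Lsym}
(i) Let $m$ be $4$ or a prime at least $5$. Then
$\Sym(\Z_m)\times1\leq\Aut(f)$ if and only if the condition of type 4 holds.\\
(ii) Let $m\geq7$ be prime, and let $S$ be one of $\Alt(m)$, $\PSL(2,11)$,
$M_{11}$, $M_{23}$, acting on $\Z_m$ and containing $s$. If
$S\times1\leq\Aut(f)$, then either $\Sym(\Z_m)\times1\leq\Aut(f)$, or $(p,S)$ is
$(2,M_{23})$ or $(3,\PSL(2,11))$ and $f$ is of type 5.\\
(iii) If $f$ is of type 5, then $\Aut(f)$ contains a subgroup $M_{23}\times1$ or
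$\PSL(2,11)\times1$.
\end{lem}
\begin{proof}
The condition of type 4 says that all slices are trivial. So (i) follows from
Lemma~\ref{Llevel}.

By Mortimer \cite{mor}, the space of words with sum zero, taken modulo its
intersection with the constants, is an irreducible $S$-module except for the two
pairs $(p,S)$ named in (ii). When it is irreducible, all invariant subspaces are
trivial. For $p\neq m$ this is clear, and for $p=m$ it holds because the cyclic
codes of length $p$ form a chain.

For the two exceptional pairs, $S$ contains the multipliers that are squares. So
an invariant subspace is trivial, or it is one of the two codes
\[ V_\zeta={\rm span}\{\zeta^{iy}\mid i\mbox{ a nonzero square}\},\qquad
V_{\zeta^{-1}}, \]
possibly with the constants added. The two codes cannot both be invariant, since
the algebra commuting with a doubly transitive group has dimension two. So,
for a suitable $\zeta$, every slice is trivial or equals $V_\zeta$ up to the
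constants. This is the condition of type 5, which proves (ii). Finally,
$V_\zeta$ is the dual of a Golay code, with automorphism group $M_{23}$ or
$\PSL(2,11)$. This gives (iii).
\end{proof}

Now let $F=\GF(Q^d)$ with $d\geq2$ and $Q^d>4$, and suppose that
$m=(Q^d-1)/(Q-1)$ divides $n$. Let $\phi:F^*\to\Z_n$ be a homomorphism that is
onto modulo $m$. Then $\phi^{-1}(m\Z_n)=\GF(Q)^*$. Hence, for $g\in\GL(d,Q)$
acting on $F$, the rule
\[ \phi(v)+b\mapsto\phi(gv)+b\qquad(v\in F^*,\ b\in m\Z_n) \]
defines a permutation of $\Z_n$. We write $\GL_\phi$ and $\SL_\phi$ for the
resulting images of $\GL(d,Q)$ and $\SL(d,Q)$. Multiplication by $v\in F^*$ acts
as translation by $\phi(v)$, so $C$ normalises $\SL_\phi$ and
$\GL_\phi\leq C\,\SL_\phi$. The group $\GL_\phi$ is not affine, because it
induces $\PGL(d,Q)$ on $\Z_m$.

Suppose that $Q$ is a power of $p$. For a nonzero residue $j$ modulo $Q^d-1$,
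let $\wt(j)$ be the sum of the $Q$-ary digits of its least positive
representative. Write $j'\preceq j$ if $j'=j$, or if both are nonzero,
$j'\equiv j\pmod{Q-1}$, and $\wt(p^ij')\leq\wt(p^ij)$ for all $i\geq0$.

\begin{teor}[Delsarte \cite{del}; Bardoe and Sin {\cite[Theorems A and C]{bs}}]
\label{Tbs}
Let $J$ be a set of residues modulo $Q^d-1$, all congruent modulo $Q-1$. The span
of the functions $v\mapsto v^j$ on $F^*$ with $j\in J$ is invariant under
$\GL(d,Q)$ if and only if $j\in J$ and $j'\preceq j$ imply $j'\in J$.
\end{teor}
In \cite{bs} the submodules are described by the degrees of the functions $u^{p^i}$
as polynomials in coordinates over $\GF(Q)$. The degree of $v^j$ is $\wt(j)$,
which gives the form above.

\begin{description}
\item[Type 6.] There are a power $Q$ of $p>0$ and an integer $d\geq2$, with
$Q^d>4$ and $m=(Q^d-1)/(Q-1)$ dividing $n$, and a homomorphism
$j:\mu_n\to\Z_{Q^d-1}$ that is injective on $\mu_m$, such that
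\[ e(\zeta\ga)\geq e(\ga)\quad\mbox{whenever $\ga\in\mu_n$, $\zeta\in\mu_m$ and }
j(\zeta\ga)\preceq j(\ga). \]
\end{description}

\begin{lem}\label{Llin}
The polynomial $f$ is of type 6 if and only if $\Aut(f)$ contains a group
$\GL_\phi$ with $Q$ a power of $p$.
\end{lem}
\begin{proof}
The formula $\ga^{\phi(v)}=v^{j(\ga)}$ is a bijection between the homomorphisms
$\phi:F^*\to\Z_n$ and $j:\mu_n\to\Z_{Q^d-1}$. Under it, $\phi$ is onto modulo
$m$ if and only if $j$ is injective on $\mu_m$. The image of $\phi$ lies in
$\Z_{n'}$, so by Lemma~\ref{Llevel}(i) we may test invariance on the levels.

The group $\GL_\phi$ commutes with $m\Z_n$. So it preserves the eigenspaces of
this group on $K^{n'}$, each of which is spanned by the $\ga^x$ with $\ga$ in one
coset of $\mu_m$. The map $j$ sends such a coset bijectively onto a class modulo
$Q-1$. The map $u\mapsto u\circ\phi$ commutes with $\GL(d,Q)$ and sends $\ga^x$
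to $v^{j(\ga)}$. Now apply Theorem~\ref{Tbs}.
\end{proof}

The last two lemmas of this section concern groups that give no further types.

\begin{lem}\label{Lcross}
Suppose that $\GL_\phi\leq\Aut(f)$, where $Q$ is not a power of $p$. Then either
$\Aut(f)$ contains a non-affine shear, or $(m,n/m)=1$ and
$\GL_\phi\leq\Sym(\Z_m)\times1\leq\Aut(f)$.
\end{lem}
\begin{proof}
Let $\Pi$ be a hyperplane of $F$. Let $A$ be the group of order $Q^{d-1}$ of
linear maps that are the identity on $\Pi$ and on $F/\Pi$, and let $\varepsilon$
be the operator that averages over $A$. Thus $\varepsilon u$ agrees with $u$ at
$\phi(v)+b$ if $v\in\Pi$. For $v\notin\Pi$, its value there is the mean of the
$u(\phi(v')+b)$ with $v'\in v+\Pi$.

Suppose first that $\phi(\GF(Q)^*)\neq0$. Choose $t\in\GF(Q)^*$ such that
$\phi(t)$ has prime order, and let $z$ be the translation by $\phi(t)$. Let $g$
act as the scalar $t$ on $\Pi$ and as the identity on $F/\Pi$. Then
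\[ (\varepsilon u)\circ g-\varepsilon u=1_\Pi\cdot(z-1)u, \]
where $1_\Pi$ is the indicator of $\Pi$, viewed as a function on $\Z_m$. The sum
of the $1_\Pi$ over the hyperplanes through the point $0\in\Z_m$ is a constant
plus $Q^{d-2}\delta$, where $\delta$ is the indicator of that point. Hence
$1+\delta(z-1)$ preserves $W(f)$. This operator is the shear
$x\mapsto x+\delta(x)\phi(t)$, which is not affine since $m\geq4$.

Now suppose that $\phi(\GF(Q)^*)=0$. Then $\Z_n=\phi(F^*)\oplus m\Z_n$ and
$\GL_\phi=\PGL(d,Q)\times1$. By Lemma~\ref{Llevel}(ii), it suffices to show that
every $\PGL(d,Q)$-invariant subspace $V$ of $K^m$ is trivial. Let $u\in V$ be
nonconstant, and choose $\Pi$ to miss two points at which $u$ differs. Then
$u-\varepsilon u$ is a nonzero element of the space $V'$ of words that have sum
zero and vanish on $\Pi$. The space $V'$ contains each nontrivial character of
$A$ once, and the stabiliser of $\Pi$ permutes these characters transitively. So
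$V'$ is irreducible for this stabiliser, and $V'\subseteq V$. By double
transitivity, $V$ contains all words with sum zero.
\end{proof}

Let $(S,m)$ be $(\PSL(3,2),7)$ or $(M_{11},11)$, with $s\in S$, and let $n=mn_1$
with $n_1$ even and prime to $m$. A {\em signed copy\/} of $S$ is a group
isomorphic to $S$ that is normalised by $C$, has orbits of length $2m$, and acts
on $\Z_m\times\Z_{n_1}$ by
\[ (y,z)\mapsto(ty,\ z+c_t(y)n_1/2),\qquad t\in S,\ c_t(y)\in\{0,1\}. \]

\begin{lem}\label{Lsigned}
Suppose that $\Aut(f)$ contains a signed copy $T$ of $S$, but no non-affine
shear. Then $p=3$ and $S=M_{11}$, and $T$ has a subgroup $\PSL(2,11)\times1$
containing $s\times1$.
\end{lem}
\begin{proof}
If $p=2$, then Lemma~\ref{Llevel}(i) gives $S\times1\leq\Aut(f)$. So the 2-shears
defined by the functions $c_t$ lie in $\Aut(f)$. They have odd period, so they
are all constant. Then $t\mapsto c_t$ is a homomorphism, hence zero, which
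contradicts the orbit length.

So $p\neq2$. The $(-1)$-eigenspace of $\gs^{n/2}$ on $K^n$ is a tensor product
$K^m\otimes V$. The group $T$ acts on the first factor only, by the
representation induced from the sign character of a point stabiliser of $S$. In
characteristic zero this representation has degree $m$ and no trivial
constituent, so by the character tables it is irreducible. It remains
irreducible modulo every odd prime, except for $M_{11}$ modulo $3$
\cite{modatlas}. When it is irreducible, $T$ spans all $m\times m$ matrices.
Then $W(f_2)$ is closed under multiplication by functions of period $m$, and
Lemma~\ref{Lshear} gives a non-affine shear.

Hence $p=3$ and $S=M_{11}$. The subgroup of order 11 of $C$ lies in $T$, because
$CT=T\times m\Z_n$, and it is contained in a subgroup $\PSL(2,11)$ of $T$. The
point stabiliser $\Alt(5)$ of the latter on $\Z_{11}$ is perfect. So its orbits
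on $\Z_n$ have length 11, and it acts as $\PSL(2,11)\times1$.
\end{proof}

\section{\label{Sgroup}Subgroups of $\Sym(\Z_n)$ containing the shift}
This section is purely group-theoretic, and $G$ denotes a reduced group
throughout.

\begin{lem}\label{Lconj}
If $g\in G$ and $gCg^{-1}\leq\Aff(n)$, then $g\in\Aff(n)$.
\end{lem}
\begin{proof}
We may assume that $g(0)=0$. Write $g\gs g^{-1}(x)=cx+b$. This map is a full
cycle modulo every divisor of $n$, which forces $c\in\Gamma$. The multiplier $c$
lies in $G$, so either $c=1$, or $8\mid n$ and $c=1+n/2$. Now
$g(x+1)=cg(x)+b$ gives $g(x)=bx$ or $g(x)=b\big(x+(n/2)\binom x2\big)$, and $b$
is a unit. In the second case $g$ would be a quadratic map.
\end{proof}

\begin{lem}\label{Lell}
Let $\ell$ be a prime, and write $\Z_n=\Z_{\ell^k}\times\Z_{n_1}$ with
$\ell\nmid n_1$. Every $\ell$-subgroup $P$ of $G$ that is normalised by $C$
consists of affine maps $(y,z)\mapsto(ay+b,z)$. If $\ell$ is odd, then $P\leq C$.
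\end{lem}
\begin{proof}
We may assume that $P$ contains the Sylow $\ell$-subgroup $C_\ell$ of $C$. Its
orbits are then the cosets of $C_\ell$. An element of $P_1=N_P(C_\ell)$ has the
form $(y,z)\mapsto(ay+b(z),z)$. Taking its commutator with a translation shows
that $G$ contains $(y,z)\mapsto(y+b'(z),z)$, where $b'(z)=b(z+1)-b(z)$. If $b'$
were not constant, then a suitable multiple of $b'-b'(0)$ would define a
nonconstant $\ell$-shear of period $n_1$ in $G$. So $b'$ is constant. Then
$n_1b'=0$, so $b'=0$. Thus $P_1$ consists of maps of the stated form.

Let $g\in N_P(P_1)$, so that $gC_\ell g^{-1}\leq P_1$. A translation $\tau$ in
$0\times\Z_{n_1}$ centralises $P_1$, and hence so does
$g\tau g^{-1}\tau^{-1}\in P$. This commutator therefore lies in $P_1$. It follows
that $gCg^{-1}\leq\Aff(n)$. By Lemma~\ref{Lconj}, $g$ is affine, so $g\in P_1$.
A proper subgroup of an $\ell$-group is never its own normaliser, so $P=P_1$.

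If $\ell$ is odd, the multipliers occurring in $P$ lie in $\Gamma$ and have odd
order, so they are trivial.
\end{proof}

\begin{teor}\label{Tgroup}
Let $G$ be reduced and not contained in $\Aff(n)$. Then $G=TN$, where
$C\leq N<G$ and $T$ is one of the following groups.
\begin{itemize}
\item[(a)] A group $\SL_\phi$.
\item[(b)] A group $S\times1$, with $S$ as in Lemma~\ref{Lsym}(ii).
\item[(c)] A signed copy of $\PSL(3,2)$ or $M_{11}$.
\end{itemize}
\end{teor}
\begin{proof}
In steps (1)--(5) we assume that $G$ has a component, that is, a subnormal
quasisimple subgroup. Recall that distinct components commute.

\medskip\noindent
(1) {\em Every component is normalised by $C$.} Let $T_1,\ldots,T_k$ be a
$C$-orbit of components, and let $E$ be their product. The orbits of $E$ are the
cosets of a subgroup $U\neq0$. Among the subgroups that do not contain $U$ and
whose cosets are permuted by $CE$, choose a maximal one, $B$. Write
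$U+B=j\Z_n$. By maximality, $E\gen{\gs^j}$ is primitive on $\Delta=(U+B)/B$, and
$\gs^j$ induces a full cycle $s$ there. The perfect group $E$ is transitive on
$\Delta$, so by Theorem~\ref{Tjones} it induces the simple socle $S$. Hence
exactly one $T_i$, say $T=T_1$, acts nontrivially on $\Delta$, and $S=T/Z(T)$.

Both $\gs^j$ and $\gs^k$ normalise $T$, so $\gs^k$ fixes $S\cap\gen s$
elementwise. By Lemma~\ref{Lfacts}(i), there is an $h\in T$ of prime power order
whose image $\bar h$ lies in $S\cap\gen s$ and satisfies $\bar h^2\neq1$. The
$C$-conjugates of $h$ generate, together with $Z(E)$, an abelian group
normalised by $C$. By Lemma~\ref{Lell}, $h$ is affine. So $h^{-1}h^\gs$ is a
translation, and therefore
\[ h^{-1}h^\gs=(h^{-1})^\gs h^{\gs^2}. \]
If $k\geq2$, compare the coordinates of the two sides in the direct factor
$T^\gs/Z(T^\gs)$ of $E/Z(E)$. This gives $\bar h=\bar h^{-1}$, a contradiction.
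So $k=1$.

\medskip\noindent
(2) {\em We have $B=m\Z_n$ with $m=|\Delta|$, the group $B$ is central in $CT$,
and $CT/B=S\gen s$.} The group $T$ induces $S$ on $\Z_n/B$, so
Lemma~\ref{Lsplit} gives $\Z_n/B=\Delta\oplus Z$ with $Z$ centralising $S$. The
cosets of $Z$ are permuted by $CT$, so $Z=0$ by the maximality of $B$. Thus
$\Delta=\Z_m$.

The kernel of $CT$ on $\Z_m$ meets $T$ in $Z(T)$, so it centralises the perfect
group $T$. In particular, $B$ is central in $CT$. An element of the kernel
therefore acts as a translation on each coset of $B$. Since it commutes with $T$,
it acts by the same translation on all cosets. So the kernel is $B$.

We note two consequences. First, for $g\in CT$ the difference $g(x)-x$ depends
only on $x$ modulo $m$, and $g\mapsto\sum_{x\bmod m}(g(x)-x)$ is a homomorphism
$CT\to\Z_n$. It vanishes on $T$, and on $B$ it is multiplication by $m$. So
\begin{equation}\label{Ecentre}
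\mbox{the exponent of $Z(T)$ divides $m$.}
\end{equation}
Second, $\lambda(t)=t(0)$ defines a homomorphism from the stabiliser in $T$ of
the set $B$ to the group $B$. Its kernel is the point stabiliser $T_0$.

\medskip\noindent
(3) {\em The factorisation $G=TN$.} The point stabilisers of $S$ are nonabelian,
so $T_0\neq1$. Hence $C_G(T)$ is intransitive. It contains $B$ and is normalised
by $CT$, so by primitivity its orbits are the cosets of $B$. A conjugate of $T$
in $G$ is normalised by $C$, by (1). It has the same orbit length as $T$, and
hence the same orbits. So it is not contained in $C_G(T)$, and must equal $T$.

Thus $T$ and $C_G(T)$ are normal in $G$, and $G$ induces on $\Z_m$ a primitive
group with socle $S$. Take for $N$ the preimage of the group $Y$ of
Lemma~\ref{Lfacts}(ii).

\medskip\noindent
(4) {\em The possibilities for $S$.} Let $P$ be an $\ell$-subgroup of $S\gen s$
normalised by $s$. Its preimage in $CT$ is nilpotent. So Lemma~\ref{Lell} shows
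that $P\leq\Aff(m)$, and that $P\leq\gen s$ if $\ell$ is odd.

This excludes the exceptional case in $\PGaL(2,8)$, where $s$ lies in a subgroup
of order 27. It also excludes $S=\Alt(m)$ with $m$ composite. Indeed, take for
$P$ the group of all $\ell$-shears of $\Z_m$, with $\ell$ an odd prime divisor of
$m$ if there is one. Otherwise take $\ell=2$, noting that then $m\geq8$ and
$S\gen s=\Sym(m)$. Since $\Alt(5)=\PSL(2,4)$, we conclude that either $S$ is as
in (b), or $S=\PSL(d,Q)$ and $s$ is a Singer cycle.

Suppose that $S$ is as in (b), or that $S=\PSL(3,2)$. Then $m\geq7$ is prime and
the Schur multiplier of $S$ has order dividing 6. So $Z(T)=1$ by
(\ref{Ecentre}). The point stabiliser of $S$ is perfect, except for $M_{11}$ and
$\PSL(3,2)$, where its derived subgroup has index two. So $|U|=m$ if
$\lambda=0$, and $|U|=2m$ otherwise. As $U+B=\Z_n$, we have $(m,n/m)=1$. Since
$T$ fixes the cosets of $U$ and commutes with $B$, it is $S\times1$ or a signed
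copy of $S$. This gives (b) or (c), unless $S=\PSL(3,2)$ and $\lambda=0$.

\medskip\noindent
(5) {\em The projective case.} Let $S=\PSL(d,Q)$, with $\lambda=0$ if
$(d,Q)=(3,2)$. Identify $i\in\Z_m$ with the projective point of $\gamma^i$,
where the primitive element $\gamma\in F$ induces $s$. The group $\SL(d,Q)$
accounts for the part of the Schur multiplier of $S$ that is prime to $Q$. As
$(m,Q)=1$, it follows from (\ref{Ecentre}) that there is an epimorphism
$\rho:\SL(d,Q)\to T$ inducing the natural action on $\Z_m$. For
$(d,Q)\neq(3,2)$, the stabiliser of the vector $1\in F$ lies in the derived
subgroup of the stabiliser of its projective point. So in all cases
\begin{equation}\label{Efix}
g1=1\quad\Longrightarrow\quad\rho(g)(0)=0.
\end{equation}
Moreover,
\begin{equation}\label{Econj}
\gs\rho(g)\gs^{-1}=\rho(\gamma g\gamma^{-1}),
\end{equation}
since the two sides differ by a homomorphism from $\SL(d,Q)$ to the central
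group $T\cap B$, and this homomorphism is trivial.

By (\ref{Efix}), we can define $\phi:F^*\to\Z_n$ by $\phi(g1)=\rho(g)(0)$. Then
$\phi(gv)=\rho(g)\phi(v)$ and $\phi(\gamma^i)\equiv i\pmod m$. By (\ref{Econj}),
the map $\psi(v)=\phi(\gamma v)-1$ also satisfies $\psi(gv)=\rho(g)\psi(v)$.
Since $\psi(1)\in B$ and $B$ commutes with $T$, we get $\psi=\phi+\psi(1)$. In
other words, $\phi(\gamma v)=\phi(v)+\phi(\gamma)$. So $\phi$ is a homomorphism,
and $T=\SL_\phi$.

\medskip\noindent
(6) {\em The case without components.} Now the Fitting subgroup $\Phi$ of $G$
contains its centraliser. Write $\Phi=P\times O$, with $P$ a 2-group and $O$ of
odd order. By Lemma~\ref{Lell}, $O\leq C$ and $P\leq\Aff(n)$, and $P$ commutes
with the odd part of $C$. So this odd part equals $O$. We cannot have
$C\leq\Phi$, for then Lemma~\ref{Lconj} would give $G\leq\Aff(n)$. Hence $C$
does not centralise $P$, and so $4\mid n$.

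Let $\tau$ generate the Sylow 2-subgroup of $C$. We claim that $\gen{\tau^4}$ is
normal in $G$. Suppose that some $h\in P$ has a multiplier congruent to $3$
modulo $4$. Then $[h,\tau]\in P$ generates $\gen{\tau^2}$, and $[h,\tau^2]\in P'$
generates $\gen{\tau^4}$. As $P'$ is cyclic and normal in $G$, the claim follows.
Otherwise all multipliers in $P$ lie in $\Gamma$, so they are $1$ or $1+n/2$.
Then $\tau^2$ centralises $\Phi$, so $\tau^2\in P$. The squares of the elements
of $P$ are translations, so they generate a cyclic normal subgroup of $G$
containing $\tau^4$. This proves the claim.

Thus $B=4\Z_n$ is normal in $G$, and so is $D=C_G(B)\geq C$. The kernel $R$ of
$D$ on $\Z_4$ acts by translations on each coset of $B$. So $R$ is abelian and
normal in $G$, and $R\leq\Phi$. If $D/R$ were a 2-group, then $D$ would be the
direct product of $O$ and a 2-group, which gives $C\leq\Phi$. Hence
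$D/R=\Sym(4)$.

The multipliers in $R$ lie in $\Gamma$. So for $h\in R\setminus B$, the fibres
of $x\mapsto h(x)-x$ are the two classes modulo $2$. As $D$ commutes with $B$ and
normalises $R\setminus B$, it would permute these classes, which $\Sym(4)$ does
not do. So $R=B$, and $D$ is a central extension of $\Sym(4)=\PGL(2,3)$.

Put $T=D'$, and let $N$ be the preimage in $G$ of $\Aff(4)$. Then $G=TN$ and
$C\leq N<G$. Since $\GL(2,3)$ is a Schur cover of $\Sym(4)$, there is an
epimorphism $\rho:\SL(2,3)\to T$ inducing the natural action on $\Z_4$, and
$|T\cap B|\leq2$. The stabiliser in $T$ of the set $B$ has a unique subgroup of
order three. This must be the derived subgroup of the point stabiliser
$D_0\cong\Sym(3)$, so (\ref{Efix}) holds. Also (\ref{Econj}) holds, because
$\SL(2,3)$ has no quotient of order two. The argument of step (5) now gives
$T=\SL_\phi$.
\end{proof}

\section{\label{Smain}The nonstandard cyclic codes}
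We can now prove the classification. Recall that $K$ is any field, that $f$ is
any monic divisor of $X^n-1$, and that the zeros of $f$ are taken in an algebraic
closure.

\begin{teor}\label{Tmain}
The cyclic code $W(f)$ has a non-affine permutation automorphism if and only if
$f$ is of one of the types 1--6. In all other cases, its automorphism group is
the group {\rm(\ref{Eaff})}.
\end{teor}

\begin{teor}\label{Tgen}
Suppose that $f$ is not of type 1, 2 or 3. Then $\Aut(f)$ is generated by the
group {\rm(\ref{Eaff})} together with those of the following groups that it
contains:
\begin{itemize}
\item the groups $\Sym(\Z_m)\times1$, where $m$ is $4$ or a prime at least $5$;
\item the groups $\GL_\phi$, where $Q$ is a power of $p$;
\item the groups $M_{23}\times1$ if $p=2$, and the groups $\PSL(2,11)\times1$ and
the signed copies of $M_{11}$ if $p=3$.
\end{itemize}
\end{teor}

\begin{proof}[Proof of Theorems \ref{Tmain} and \ref{Tgen}]
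Each of the six types gives a non-affine automorphism, by Theorem~\ref{Tred} and
Lemmas \ref{Lsym} and~\ref{Llin}.

Now suppose that $f$ is not of type 1, 2 or 3. Then $\Aut(f)$ is reduced, and so
is each of its subgroups containing $C$. By Theorem~\ref{Tgroup} and induction,
$\Aut(f)$ is generated by affine maps and by subgroups $T$ of the kinds (a), (b)
and (c). It suffices to show that each such $T$ lies in a subgroup of $\Aut(f)$
from the list in Theorem~\ref{Tgen}, and that its presence forces type 4, 5 or 6.

In case (a) we have $\GL_\phi\leq\Aut(f)$. If $Q$ is a power of $p$, then $f$ is
of type 6 by Lemma~\ref{Llin}. Otherwise Lemma~\ref{Lcross} gives
$T\leq\Sym(\Z_m)\times1\leq\Aut(f)$. Here $m$ is $4$ or a prime, since for any
other $m$ the group $\Sym(\Z_m)\times1$ contains a non-affine shear. So $f$ is of
type 4. Case (b) is settled by Lemma~\ref{Lsym}, and case (c) by
Lemma~\ref{Lsigned} followed by Lemma~\ref{Lsym}.
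\end{proof}

To see how the earlier results fit in, let $f$ be the minimal polynomial over
$\GF(q)$ of an element $\xi$ of order $n$. Then $W(f)$ is the dual of the code
with defining zero $\xi$, and (\ref{Eaff}) is generated by the shift and the
Frobenius map. So by \cite[Section 3]{hol}, $\xi$ is nonstandard if and only if
$W(f)$ is. The five alternatives below correspond to the five families of
\cite{fhlx}.

\begin{cor}\label{Cirr}
Let $\xi$ be nonstandard over $\GF(q)$. Then either $n>4$ and $f$ is a polynomial
in $X^r$ for some $r>1$, or $\gen\xi=UZ$ for subgroups $U$ and $Z$ such that the
degree $\delta$ of $\xi$ over $\GF(q)(Z)$ satisfies one of the following.
\begin{itemize}
\item[(a)] $|U|\geq5$ is prime and $\delta=|U|-1$.
\item[(b)] $(p,|U|,\delta)$ is $(2,23,11)$ or $(3,11,5)$.
\item[(c)] $U=\GF(Q^d)^*$ with $Q^d>4$, $Z\supseteq\GF(Q)^*$, and
$\delta=d\geq2$.
\item[(d)] $|U|=(Q^2+1)(Q-1)$, $Z\supseteq\GF(Q)^*$, and $\delta=4$.
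\end{itemize}
\end{cor}
\begin{proof}
The set $R$ of zeros of $f$ consists of elements of order $n$, so $f_\ell=f$ for
all $\ell$. Types 1 and 3 give the first alternative, and type 2 does not occur.
For the other types put $Z=\gen{\xi^m}$, so that $\delta=|R\cap\xi\mu_m|$. In
type 4 we cannot have $m=4$, as $R$ would contain an element of order $n/2$. So
we get (a), with $U=\mu_m$. Type 5 gives (b), since $p$ is a square modulo $m$.

In type 6, write $Q=p^\nu$ and $J=j(R\cap\xi\mu_m)$, so that $|J|=\delta$. The
elements of $J$ are nonzero, and their strings of $d\nu$ digits in base $p$ are
cyclic shifts of one another. Let $c=\sum_{i<\nu}c_ip^i$, with digits $c_i$, be
the integer in $[1,Q-1]$ congruent to $j(\xi)$ modulo $Q-1$. Let $J_0$ consist of
the numbers obtained by distributing, for each $i$, the $c_i$ units over the
digit positions $i,i+\nu,\ldots,i+(d-1)\nu$. For $j'\in J_0$, all weights
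$\wt(p^ij')$ are at most $Q-1$, so they are the least possible in their classes.
Hence $j'\preceq j(\xi)$, and $J_0\subseteq J$.

All elements of $J_0$ therefore have the same number $w$ of nonzero digits, which
forces $c_i\leq1$ for all $i$. So $|J_0|=d^w$. On the other hand, at most $dw$
cyclic shifts of $c$ are congruent to $c$ modulo $Q-1$, with equality only if the
ones in $c$ are equally spaced modulo $\nu$. Thus $d^w\leq\delta\leq dw$. Either
$w=1$ and $\delta=d$, or $w=d=2$, $\delta=4$ and $c=p^i(1+\sqrt Q)$.

The image of $j$ is generated by $c$. So its order $k$ is $Q^d-1$ in the first
case and $(Q+1)(\sqrt Q-1)$ in the second. Since $j$ is injective on $\mu_m$, we
have $(n/k,m)=1$. Hence $\gen\xi=\mu_kZ$, and $Z\supseteq\mu_{k/m}$. With
$U=\mu_k$ this is (c), or (d) with $\sqrt Q$ in place of $Q$.
\end{proof}

If $\xi$ has degree two, then the first alternative says that $f=X^2-\eta$, which
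is type~I of \cite{hol}. Otherwise $\delta\leq2$, so (c) holds with $d=2$ and
$Z\leq\GF(q)^*$. This is type~II.

\section{\label{Salg}Generators for the full group}
We finish with a result that covers all groups containing $C$, and hence also
the codes of types 1--3.

Let $B<U\leq\Z_n$, and let $g$ permute both the cosets of $B$ and those of $U$.
The {\em local permutations\/} of $g$ on $U/B$ are the maps
$y\mapsto g(x+y)-g(x)$, for $x\in\Z_n$. If $Y\leq\Sym(U/B)$ contains the
translations, then the elements $g$ whose local permutations all lie in $Y$ form
a group containing $C$.

Consider a chain ${\cal B}:0=B_0<\cdots<B_h=B$ of subgroups of $\Z_n$ in which
every index is a prime or $4$. Let $L({\cal B})$ be the group of permutations
that fix each coset of $B$, permute the cosets of each $B_i$, and have affine
local permutations on each $B_i/B_{i-1}$ of prime order. This is a direct product
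of iterated wreath products of groups $\Aff(\ell)$ and $\Sym(4)$, so it is
solvable.

For $m\geq5$, let ${\cal T}_m$ be a set of permutations of $\Z_m$ that includes
generators for the socle of each nonsolvable primitive group containing the
shift. By Theorem~\ref{Tjones}, we can take the following:
\begin{itemize}
\item the 3-cycles;
\item for each $(d,Q)$ with $m=(Q^d-1)/(Q-1)$, the transvections of $\GF(Q^d)$,
transported to $\Z_m$ by means of each primitive element;
\item a fixed finite set of further permutations for $m=9,11,23$.
\end{itemize}
Since $Q^d<m^2$, this set can be listed in time polynomial in $m$.

Suppose that $B<B^*\leq\Z_n$ and $B^*/B=\Z_m\times\Z_k$, where $m\geq5$ and
$(m,k)=1$. For $t\in{\cal T}_m$, fix a permutation $\hat t$ of $\Z_n$ that
induces $t\times1$ on $B^*/B$, fixes all other cosets of $B$, and acts as a
translation on each coset of $B$. Then $\hat t$ normalises $L({\cal B})$, so
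$L({\cal B})\gen{\hat t}$ is solvable.

Let ${\cal F}_n$ be the family of all these groups $L({\cal B})$ and
$L({\cal B})\gen{\hat t}$. An integer $b$ has at most $b^2$ ordered
factorisations, by induction and the inequality $\sum_{i\geq2}i^{-2}<1$. So
generators for all members of ${\cal F}_n$ can be listed in time polynomial in
$n$.

\begin{teor}\label{Tsolv}
Every group $G$ with $C\leq G\leq\Sym(\Z_n)$ is generated by its subgroups
$G\cap M$ with $M\in{\cal F}_n$.
\end{teor}
\begin{proof}
We use induction on $|G|$. Choose a maximal chain of subgroups of $\Z_n$ whose
cosets are permuted by $G$. For consecutive members $B<U$, the stabiliser of $U$
induces on $U/B$ a primitive group $H$ containing the translations. All local
permutations of elements of $G$ on $U/B$ lie in $H$. If all these groups $H$ are
solvable, then $G$ lies in some $L({\cal B})$ by Theorem~\ref{Tjones}.

Otherwise, take the lowest step $B<U$ for which $H$ is not solvable, and let
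$\cal B$ be the part of the chain up to $B$. Put $m=|U/B|$, and let $S$ and $Y$
be as in Lemma~\ref{Lfacts}. Let $N$ consist of the elements of $G$ whose local
permutations on $U/B$ lie in $Y$. Then $C\leq N<G$, so the theorem holds for $N$.

The kernel of $G$ on $\Z_n/U$ induces on $\Z_n/B$ a subgroup of a direct product
of copies of $H$, one for each coset of $U$. Its projections are nontrivial
normal subgroups of $H$. So the last term $E$ of its derived series is a
subdirect product of copies of $S$. Such a group is a direct product of simple
groups, each acting diagonally on a set of cosets of $U$, where these sets form a
partition. The group $G$ permutes the simple factors, so their supports are the
cosets of a subgroup $B^*\geq U$. By Lemma~\ref{Lsplit}, we have
$B^*/B=\Z_m\times\Z_k$, and the factor supported there is $S\times1$. Let
$\hat E$ be the preimage of $E$ in $G$.

We claim that $G=N\hat E$. Let $g\in G$, and choose one $x$ in each coset of
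$B^*$. The permutation $y\mapsto g(x+y)-g(x)$ of $B^*/B$ normalises $S\times1$.
So it permutes the orbits of this group, and also the sets of points having a
common stabiliser. Hence it has the form $g_1\times g_2$, with $g_1\in H=YS$.
Multiplying $g$ by a suitable element of $\hat E$, we can arrange that $g_1\in Y$
for all the chosen $x$ at once. Then $g\in N$, which proves the claim.

The kernel of $G$ on $\Z_n/B$ lies in $N$. Therefore $G$ is generated by $N$ and
the elements that induce the same permutation on $\Z_n/B$ as some $\hat t$, with
$t\in{\cal T}_m\cap S$; the other factors of $E$ are obtained by conjugating with
$C$. Each such element lies in $L({\cal B})\hat t$, because the local groups
below $B$ are solvable.
\end{proof}

Luks and Miyazaki \cite{lm} proved the following. Given generators of a solvable
permutation group, and a representation of it over a fixed finite field, the
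stabiliser of a given subspace can be computed in polynomial time. We apply this
to the subspace $W(f)$ and each $M\in{\cal F}_n$, and use Theorem~\ref{Tsolv}
with $G=\Aut(f)$.

\begin{cor}\label{Calg}
Fix a prime power $q$. Generators for the permutation automorphism group of an
arbitrary cyclic code of length $n$ over $\GF(q)$ can be computed in time
polynomial in $n$.
\end{cor}

\end{document}
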